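# Painlevé II asymptotics for the complex poles of KdV solutions at small times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Korteweg–de Vries equation with real initial data whose analytic continuation has a double pole $x_0$. Assume that the wedge $-\frac{2\pi}{3}\le\arg(x-x_0)\le 0$ contains no other singularity above the real axis. We prove that, on the scale $x-x_0=O(t^{1/3})$, the solution has a complete asymptotic expansion as $t\to0^+$, with leading term given by a tritronquée solution of Painlevé II. The expansion also locates the poles of the solution. Infinitely many of them leave $x_0$, unless the coefficient of the initial pole is $-N(N+1)$ with $N$ an integer. This proves formal predictions of McCue, Lustri, VandenHeuvel, Zhang, King and Chapman. We also show that the predicted limit can fail without the wedge condition.

## 1. Introduction and statement of results

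The Korteweg–de Vries equation (KdV)
$$u_t+6uu_x+u_{xxx}=0,\qquad u(x,0)=u_0(x),\quad x\in\mathbb R,\tag{1.1}$$
has many solutions that are meromorphic in $x$. Their poles have been used to describe soliton interactions and rational and elliptic solutions since the work of Kruskal [12] and of Airault, McKean and Moser [1]. For $t>0$ a generic pole has principal part $-2(x-s)^{-2}$. The initial data are under no such constraint, and may satisfy
$$u_0(x)\sim\frac{A_0}{(x-x_0)^2}\quad\text{as }x\to x_0,\qquad A_0=-\alpha(\alpha+1),\quad \operatorname{Im}x_0>0,\tag{1.2}$$
with any $\alpha\in\mathbb C$. Two examples, both with $A_0=-\lambda$, are
$$u_0=\lambda\operatorname{sech}^2x,\qquad u_0=\frac{4\lambda}{(1+x^2)^2}.\tag{1.3}$$

The expected evolution of such a singularity involves the inhomogeneous Painlevé II equation (PII)
$$y''=2y^3+\xi y-\alpha .\tag{1.4}$$
This equation has a unique solution with
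$$y(\xi)=\frac{\alpha}{\xi}+O(\xi^{-4}),\qquad \xi\to\infty\ \text{ in closed subsectors of }\ -\pi<\arg\xi<\tfrac\pi3 .\tag{1.5}$$
It is one of Boutroux's decreasing tritronquée solutions; see [4, 9, 10] and Section 3. Throughout, we put
$$f=y'-y^2,\qquad \varepsilon=(3t)^{1/3}.$$
On the basis of matched asymptotic expansions and numerical computation, McCue et al. made the following prediction, which we state in our notation.

**Conjecture 1** (McCue et al. [14]). *At each double pole (1.2), as $t\to0^+$:*

- *(a) $\varepsilon^2u(x_0+\varepsilon\xi,t)\to f(\xi)$ locally uniformly away from the poles of $f$;*
- *(b) each pole $\xi_0$ of $f$ produces a pole $s(t)=x_0+\varepsilon\xi_0+o(\varepsilon)$ of $u$;*
- *(c) infinitely many poles of $u$ are born at $x_0$ if $\alpha\notin\mathbb Z$.*

To our knowledge, this has been verified only for explicit solutions such as the $N$-solitons. Even its formulation needs a continuation theorem. Tarama [19] and Rybkin [16] showed that fast decay of $u_0$ at $+\infty$ makes $u(\cdot,t)$ analytic. In particular, decay like $\exp(-cx^\beta)$ with $\beta>\frac12$ makes it meromorphic in $\mathbb C$ [16], but this excludes rational data. Domrin [6] proved meromorphic continuation for solutions already known to be holomorphic in $(x,t)$. Neither result describes the limit $t\to0^+$. The closest rigorous study of an inner region that we know is that of Costin and Tanveer [5], for a modified Harry Dym equation.

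In this paper we prove Conjecture 1, to all orders in $t^{1/3}$, under a geometric condition on $x_0$. We then show that part (a) is false without such a condition.

### 1.1. Our results

We always assume that $u_0\in H^4(\mathbb R)$ is real. Then (1.1) has a unique solution $u\in C([0,\infty);H^4)$; see [3]. In particular $u,u_x,u_{xx},u_{xxx}$ and $u_t$ are continuous, and bounded on bounded time intervals.

**Theorem 1.** *Suppose that $u_0$ extends from a half-line $(b,\infty)$ to a bounded holomorphic function in some sector $|\arg(x-b)|<\eta$. Then for each $t>0$ there is an entire function $\tau(\cdot,t)$, without real zeros, such that $u=2\partial_x^2\log\tau$. Hence $u(\cdot,t)$ is meromorphic in $\mathbb C$.*

For $\operatorname{Im}x_0>0$ and $0<\eta<\frac\pi6$, let $b$ be the point where the ray $\arg(x-x_0)=-\frac{2\pi}3-\eta$ meets $\mathbb R$. Let $\Omega$ be the interior of the convex hull of $b$ and the two rays $x_0+e^{i\eta}\mathbb R_+$ and $\bar x_0+e^{-i\eta}\mathbb R_+$.

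We call $x_0$ an **exposed** double pole if, for some such $\eta$, the following hold. The function $u_0$ extends holomorphically from $(b,\infty)$ to $\Omega$. It is bounded outside any neighbourhood of $\{x_0,\bar x_0\}$. Near $x_0$ it is given by a convergent series
$$u_0(x)=\sum_{p\ge0}A_p(x-x_0)^{p-2},\qquad A_0=-\alpha(\alpha+1).\tag{1.6}$$

For rational $u_0$, a double pole is exposed as soon as the closed wedge $-\frac{2\pi}3\le\arg(x-x_0)\le0$ contains no other pole in the upper half-plane. The rightmost of the poles nearest to $\mathbb R$ always has this property. The poles $i\pi/2$ and $i$ in (1.3) are exposed.

**Theorem 2.** *Let $x_0$ be an exposed double pole, with arbitrary $\alpha\in\mathbb C$. The following hold as $t\to0^+$.*

*(a) There are meromorphic functions $f_p$, with poles only at poles of $f$, such that for every $N$*
$$\varepsilon^2u(x_0+\varepsilon\xi,t)=f(\xi)+\sum_{p=1}^{N-1}\varepsilon^pf_p(\xi)+O(\varepsilon^N),\tag{1.7}$$
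*uniformly on compact sets containing no pole of $f$.*

*(b) Let $\xi_0$ be a pole of $f$. A sufficiently small fixed disc about $\xi_0$ in the $\xi$-plane contains exactly one pole $s(t)$ of $u$. Its principal part is $-2(x-s)^{-2}$, and it has a complete expansion*
$$s(t)\sim x_0+\varepsilon\xi_0+\varepsilon^2\xi_1+\varepsilon^3\xi_2+\cdots .$$

*(c) If $\alpha\notin\mathbb Z$, then $f$ has infinitely many poles, so the number of poles of $u(\cdot,t)$ in any neighbourhood of $x_0$ tends to infinity. If $\alpha\in\mathbb Z$, then $f$ has exactly $\alpha(\alpha+1)/2$ poles.*

*(d) All poles of $u(\cdot,t)$ in $\Omega$ lie within $O(t^{1/3})$ of $x_0$ or $\bar x_0$.*

The first example in (1.3) has further double poles, and these are not exposed.

**Theorem 3.** *Let $u_0=\alpha(\alpha+1)\operatorname{sech}^2x$ be real, with $\alpha\notin\mathbb Z$, and let $x_l=i\pi(l+\frac12)$ with $l\ge1$. For every open disc $D\subset\mathbb C$ and every $T>0$, the function $\varepsilon^2u(x_l+\varepsilon\xi,t)$ is unbounded on $D\times(0,T)$. Thus Conjecture 1(a) fails at $x_l$.*

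Table 1 collects these results. Its last entry follows from Theorem 2, because the corresponding $N$-soliton solution has period $i\pi$.

| | $\alpha\notin\mathbb Z$ | $\alpha\in\mathbb Z$ |
|---|---|---|
| exposed double pole | transcendental limit, infinitely many poles | rational limit, $\alpha(\alpha+1)/2$ poles |
| $x_l$, $l\ge1$, for $\operatorname{sech}^2$ data | no limit | rational limit |

*Table 1. Behaviour of $\varepsilon^2u$ near an initial pole.*

We do not decide whether Conjecture 1(c) holds at poles that are not exposed. Nor do we treat the exponentially small real waves also studied in [14].

Our proof encodes the solution by three Weyl functions at a complex base point close to $x_0$. Only their high-energy values enter, and after rescaling these converge to logarithmic derivatives of Hankel functions. Several tools come from earlier work. The description of the KdV flow by Weyl functions follows Segal and Wilson [17] and Kotani [11]. Non-analytic cut-offs in the spectral plane are used as in McLaughlin and Miller [15], and analytic Fredholm theory as in Bolibruch, Its and Kapaev [2]. A Bessel model for decreasing solutions of PII appears in Its and Kapaev [9] for $\alpha-\frac12\notin\mathbb Z$. Its Hankel form, which also covers half-integers, is used by Hu [8].

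### 1.2. A $\bar\partial$ problem for KdV

KdV is the compatibility condition of the Lax pair
$$\Psi_x=\begin{pmatrix}0&1\\-k^2-u&0\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}u_x&4k^2-2u\\u_{xx}-(4k^2-2u)(k^2+u)&-u_x\end{pmatrix}\Psi,\tag{1.8}$$
where $\Psi=(\psi,\psi_x)^T$. Given a base point $x_*$, let $\Phi(x,t;k)$ be the matrix solution with $\Phi(x_*,0;k)=I$. It is entire in $k^2$ and has determinant $1$. Conjugation by $\operatorname{diag}(1,k)$ and Gronwall's inequality give $\|\Phi\|\le Ce^{C|k|^3}$ at each fixed $(x,t)$. We write
$$\theta=k(x-x_*)+4k^3t .$$

Fix $0<\eta<\frac\pi6$, put $\sigma_0=\sin\frac\eta2$, and define
$$S_j=\{k:\ |\arg k-\beta_j|\le\tfrac\pi6+\tfrac\eta2\},\qquad(\beta_1,\beta_2,\beta_3)=(\tfrac\pi6,\tfrac{5\pi}6,\tfrac{3\pi}2).$$
The *core* of $S_j$ is the sector obtained on replacing $\frac\eta2$ by $\frac\eta4$. The six thin sectors left over are the *margins*. If $k$ lies in a margin, then $-k$ lies in a core and
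$$\operatorname{Im}k^3\le-|k|^3\sin\tfrac{3\eta}4 .\tag{1.9}$$

The *data* are three functions $m_j$, continuous on $S_j\cap\{|k|\ge\rho\}$ and holomorphic in its interior, with
$$|m_j(k)-ik|\le\frac{M}{\sigma_0|k|},\qquad \rho\ge\frac{2\sqrt M}{\sigma_0}.\tag{1.10}$$
Fix smooth functions $0\le\chi_j\le1$ supported in the interior of $S_j\cap\{|k|\ge1\}$. For $|k|\ge2$ we require that $\chi_j$ depend only on $\arg k$ and equal $1$ on the core. Set
$$r_j=\frac{m_j-ik}{m_j+ik},\qquad r(k)=\sum_j\chi_j(k/\rho)\,r_j(k),\qquad\Delta(k)=1-r(k)r(-k).$$
Then
$$|r|\le\tfrac17,\qquad |r|\le CM|k|^{-2},\qquad|\bar\partial r|\le CM|k|^{-3},\tag{1.11}$$
with $C$ independent of $M$ and $\rho$. The support of $\bar\partial r$ lies in $\{|k|\ge\rho\}$, and for $|k|>2\rho$ it lies in the margins.

**$\bar\partial$ problem for $\mu$.** Given $x\in\mathbb C$ and $t>0$, find a function $\mu(k)$ such that:

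- (a) $\mu$ is continuous in $\mathbb C$;
- (b) $\bar\partial\mu(k)=g_1(k)\mu(-k)+g_2(k)\mu(k)$, where $g_1=-e^{-2i\theta}\bar\partial r/\Delta$ and $g_2=-r(-k)\,\bar\partial r/\Delta$;
- (c) $\mu(k)\to1$ as $k\to\infty$.

By (1.9) and (1.11), $g_1$ and $g_2$ are $O((1+|k|)^{-5})$. The problem is therefore equivalent to the equation $\mu=1+K\mu$ in the space $C_b(\mathbb C)$ of bounded continuous functions, where
$$K\mu(k)=\frac1\pi\iint\frac{g_1(\zeta)\mu(-\zeta)+g_2(\zeta)\mu(\zeta)}{k-\zeta}\,dA(\zeta).$$
When $I-K$ is invertible, we define
$$w(x,t)=-i\lim_{k\to\infty}k(\mu-1)=-\frac i\pi\iint\big(g_1(\zeta)\mu(-\zeta)+g_2(\zeta)\mu(\zeta)\big)\,dA(\zeta).\tag{1.12}$$

*Remark 1.* The operator $K$ maps the unit ball to a uniformly Hölder family of functions that are uniformly $O(1/|k|)$. Hence it is compact. By (1.9), it is entire in $x$ and jointly holomorphic in $(x,t)$ for $t$ near the positive axis. We use the analytic Fredholm theorem [18]: if $K(x)$ is an entire family of compact operators on a Banach space and $I-K(x)$ is invertible at one point, then $(I-K(x))^{-1}$ is meromorphic in $\mathbb C$.

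*Remark 2.* The construction is invariant under translation of $x$, and under the scaling that multiplies $(x,t,k,m_j,\rho,u,w)$ by $(a,a^3,a^{-1},a^{-1},a^{-1},a^{-2},a^{-1})$ with $a>0$.

Section 2 gives a criterion under which this problem describes a given solution of KdV. We verify the criterion for the PII similarity solution in Section 3, and for the solution of (1.1) in Section 4. Theorems 2 and 3 are proved in Sections 5 and 6.

## 2. Solvability of the $\bar\partial$ problem

### 2.1. Decaying solutions

Let $\gamma$ be a polygonal path to infinity, with arclength $s$ and unit tangent $e$. We say that a solution of $\psi''+(k^2+u)\psi=0$ *decays* along $\gamma$ if $(\psi,\psi')\to0$ on $\gamma$.

**Lemma 1.** *Suppose that $|u|\le M$ and $\operatorname{Im}(ke)\ge\sigma|k|$ on $\gamma$, and that $|k|\ge2\sqrt M/\sigma$.*

*(a) There is a nonzero decaying solution, unique up to a factor. It has no zeros on $\gamma$. The function $n=\psi'/\psi-ik$ is holomorphic in $k$, and*
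$$|n|\le\frac M{\sigma|k|}\le\frac{\sigma|k|}4 .$$

*(b) Let $\tilde n$ be defined for $0\le s\le L\le\infty$, with $|\tilde n|\le\sigma|k|/2$. Put $\mathcal R=\tilde n'+2ik\tilde n+\tilde n^2+u$. At the initial point of $\gamma$,*
$$|n-\tilde n|\le\int_0^Le^{-\sigma|k|s}|\mathcal R|\,ds+\sigma|k|e^{-\sigma|k|L}.$$

*Proof.* The Riccati equation $n'+2ikn+n^2+u=0$ is satisfied by any bounded solution of
$$n(x)=\int_x^\infty e^{2ik(x'-x)}(u+n^2)(x')\,dx' .$$
The kernel has $L^1$ norm at most $1/(2\sigma|k|)$. The right side therefore preserves the ball $|n|\le M/(\sigma|k|)$, and contracts it by the factor $\frac14$. Its fixed point gives the decaying solution $\psi=\exp\int(ik+n)$. Two decaying solutions have zero Wronskian, which proves (a).

For (b), the difference $d=n-\tilde n$ solves $d'+(2ik+n+\tilde n)d=-\mathcal R$, and $\operatorname{Re}\big((2ik+n+\tilde n)e\big)\le-\sigma|k|$. Integrate this equation from $s=L$ to $s=0$. ∎

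*Remark 3.* Suppose that $u$ is holomorphic and bounded on a convex open set containing two parallel rays. A solution that decays along one ray also decays along the other, since the transfer matrices between them are bounded for fixed $k$.

**Lemma 2.** *Let $\gamma$ be a half-line with direction $e$. Let $u$ solve KdV on $\gamma\times[0,T]$, with $u,\dots,u_{xxx}$ continuous and bounded. Let $(\psi,\psi_x)^T\neq0$ solve (1.8), and suppose that $\psi(\cdot,0)$ decays along $\gamma$. Fix $x,x'\in\gamma$ and $t\le T$. As $k\to\infty$ with $\operatorname{Im}(ke)\ge\sigma|k|$,*
$$\frac{\psi(x,t)}{\psi(x',t)}=\exp\Big(ik(x-x')+\frac i{2k}\int_{x'}^xu\,dx+O(k^{-2})\Big),\qquad
\frac{\psi(x,t)}{\psi(x,0)}=e^{4ik^3t}\big(1+O(k^{-1})\big).\tag{2.1}$$

*Proof.* For fixed $k$ the second matrix in (1.8) is bounded, so $\psi(\cdot,t)$ decays for every $t$. Apply Lemma 1(b), from any point of $\gamma$, with $L=\infty$ and
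$$\tilde n=\frac{iu}{2k}-\frac{u_x}{4k^2}.$$
Here $\mathcal R=O(k^{-2})$, so $n=\tilde n+O(k^{-3})$ uniformly. This gives the first formula. The second follows from
$$\psi_t/\psi=u_x+(4k^2-2u)(ik+n)=4ik^3+O(k^{-1}).\qquad∎$$

Our data come from three paths $\gamma_j$ starting at $x_*$. The paths $\gamma_1$ and $\gamma_2$ are the rays with directions $e^{i\eta}$ and $e^{-i\eta}$. The path $\gamma_3$ uses only the directions $e^{-i(2\pi/3+\eta)}$ and $-1$. In each case $\operatorname{Im}(ke)\ge\sigma_0|k|$ for $k\in S_j$. We let $\psi_j$ be the solution at $t=0$ that decays along $\gamma_j$, and set
$$\psi_j(x_*;k)=1,\qquad m_j(k)=\psi_j'(x_*;k).\tag{2.2}$$
If $|u(\cdot,0)|\le M$ on the three paths, then Lemma 1 gives (1.10).

### 2.2. Construction of the solution

Let $(Y_1,Y_2)$ be the first row of $\Phi$. Then $F_j=Y_1+m_jY_2$ is the time evolution of $\psi_j$. The criterion we need is
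$$F_j(x,t;k)=e^{i\theta}\big(1+O(k^{-1})\big)\quad\text{as }k\to\infty\text{ in }S_j,\qquad j=1,2,3.\tag{2.3}$$

**Proposition 1.** *Suppose that (2.3) holds at a point $(x,t)$ with $t>0$. Then $I-K$ is invertible there, and the solution of the $\bar\partial$ problem is*
$$\mu(k)=e^{-i\theta}\big(E(k)-r(k)E(-k)\big),\qquad E=Y_1+ikY_2 .\tag{2.4}$$

*Proof.* Since $\theta$ is odd in $k$, the first relation in (2.4) can be inverted:
$$E(k)=\frac{e^{i\theta}\mu(k)+r(k)e^{-i\theta}\mu(-k)}{\Delta(k)} .\tag{2.5}$$
For any continuous pair $(E,\mu)$ related in this way, put $G=\bar\partial E$. Differentiating (2.4) and using (2.5) gives
$$\bar\partial\mu-g_1\mu(-k)-g_2\mu(k)=e^{-i\theta}\big(G(k)+r(k)G(-k)\big).$$
As $\Delta\ne0$, condition (b) holds if and only if $G=0$, that is, if and only if $E$ is entire. In particular it holds for (2.4).

Next we check condition (c). A direct computation gives
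$$E(k)-r_j(k)E(-k)=(1-r_j(k))F_j(k).\tag{2.6}$$
Hence $\mu=1+O(k^{-1})$ in the cores.

Let $k$ lie in a margin of $S_j$, so that $-k$ lies in the core of some $S_{j'}$. Put $e_\pm=e^{-i\theta}E(\pm k)$. By (2.3) and (2.6),
$$e_+-r_j(k)e_-=1+O(k^{-1}),\qquad e_--r_{j'}(-k)e_+=O(e^{-2i\theta}).$$
With (1.9), these give $e_+=1+O(k^{-1})$ and $e_-=O(k^{-2})$. So $\mu=1+O(k^{-1})$ in the margins.

In the three remaining sectors, $\mu=e^{-i\theta}E$ is holomorphic and of order at most $3$. These sectors have opening $\frac\pi3-\eta$. The Phragmén–Lindelöf theorem, applied to $k(\mu-1)$, completes the proof of (c).

Finally, suppose that $\tilde\mu=K\tilde\mu$. Then $\tilde\mu\to0$ at infinity, and the associated function $\tilde E$ is entire. Write $\tilde E=\tilde Y_1+ik\tilde Y_2$ with $\tilde Y_1,\tilde Y_2$ even. Then
$$2ik(\tilde Y_2Y_1-\tilde Y_1Y_2)=\tilde E(k)E(-k)-\tilde E(-k)E(k)=\frac{\tilde\mu(k)\mu(-k)-\tilde\mu(-k)\mu(k)}{\Delta(k)} .$$
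The left side is entire and the right side tends to $0$, so both vanish.

Since $\det\Phi=1$, the functions $Y_1$ and $Y_2$ have no common zero. Therefore $(\tilde Y_1,\tilde Y_2)=h\,(Y_1,Y_2)$ with $h$ even and entire, and $\tilde\mu=h\mu$. This forces $h\to0$ at infinity, so $\tilde\mu=0$. The Fredholm alternative shows that $I-K$ is invertible. ∎

### 2.3. Reconstruction of $u$

**Proposition 2.** *Fix $t>0$. Suppose that (2.3) holds for all $x$ in a segment. Suppose also that this segment lies in a half-line on which Lemma 2 applies to $F_3$ for $k\in-i\mathbb R_+$. Then $w(\cdot,t)$ is meromorphic in $\mathbb C$, and $u=2w_x$ on the segment. Moreover, $w=\tau_x/\tau$ for an entire function $\tau$.*

*Proof.* By Proposition 1 and Remark 1, $\mu$ and $w$ are meromorphic in $x$. For large $k\in-i\mathbb R_+$, formula (2.6) gives $\mu=(1-r_3)e^{-i\theta}F_3$. Comparing the $1/k$ terms in $\mu(x)/\mu(x')$ with the help of (1.12) and (2.1), we get
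$$w(x)-w(x')=\frac12\int_{x'}^xu\,dx .$$

The function $\psi(x)=Y_1(x,t;0)=\mu(x,t;0)$ is meromorphic and not identically zero. It satisfies $\psi''+2w_x\psi=0$ on the segment, and hence everywhere. If $\psi$ has order $p\in\mathbb Z$ at a point $a$, then
$$2w_x=-p(p-1)(x-a)^{-2}+O\big((x-a)^{-1}\big).$$
Thus $w$ has at most a simple pole at $a$, with residue $p(p-1)/2$. This is a nonnegative integer, so $\tau=\exp\int w\,dx$ is entire. ∎

## 3. A model problem

### 3.1. The tritronquée solution

We need (1.5) for all complex $\alpha$, so we recall the standard construction. Put $\zeta=\frac23\xi^{3/2}$ and $W=\xi^{1/4}y$. Then (1.4) becomes
$$W_{\zeta\zeta}-W=h(W):=-\alpha\xi^{-3/4}-\tfrac5{16}\xi^{-3}W+2\xi^{-3/2}W^3 .$$
For small $\delta>0$, consider the domain $|\arg(\zeta+iR)+\frac\pi2|<\pi-\delta$. It is invariant under translation in the directions $\omega_\pm=e^{i(-\pi/2\pm\delta)}$, and $|\zeta|\ge R\sin\delta$ on it. The operator
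$$\mathcal Gh(\zeta)=-\frac12\int_\zeta^{\zeta+\infty\omega_+}e^{\zeta-z}h(z)\,dz-\frac12\int_{\zeta+\infty\omega_-}^{\zeta}e^{z-\zeta}h(z)\,dz$$
is a right inverse of $\partial_\zeta^2-1$. It is bounded in each norm $\sup|\zeta|^p|h|$ with $p\ge0$, uniformly for large $R$.

Take $p=\frac12$. On any fixed, sufficiently large ball, $W\mapsto\mathcal Gh(W)$ is a contraction once $R$ is large. The identity $\mathcal Gh=-h+\mathcal Gh''$ then gives $W=\alpha\xi^{-3/4}+O(\zeta^{-5/2})$, which is (1.5).

The equation $W''=W$ has no nonzero bounded solution in this domain. Hence every solution of PII that is $O(1/\xi)$ there is a fixed point. This proves uniqueness and independence of $\delta$.

All solutions of PII are meromorphic in $\mathbb C$, with simple poles of residue $\pm1$; see [7]. At a pole $\xi_0$ we have $y=\pm(\xi-\xi_0)^{-1}+O(\xi-\xi_0)$. So every pole of $f$ has principal part $-2(\xi-\xi_0)^{-2}$. From (1.4) we also get
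$$f'=(\xi-2f)y-\alpha,\qquad f'''+6ff'-\xi f'-2f=0 .\tag{3.1}$$

**Lemma 3.** *The function $f$ has finitely many poles if and only if $\alpha\in\mathbb Z$. In that case it has $\alpha(\alpha+1)/2$ of them.*

*Proof.* If $\alpha\in\mathbb Z$, then PII has a rational solution, which is $O(1/\xi)$; see [7]. By uniqueness it equals $y$. Then $f$ is the sum of its principal parts, and $f\sim-\alpha(\alpha+1)\xi^{-2}$ gives their number.

Conversely, suppose that $f$ has finitely many poles and that $y$ is transcendental. We use the standard notation of Nevanlinna theory. Clunie's lemma [13, Lemma 2.4.2], applied to $y^2\cdot2y=y''-\xi y+\alpha$, gives $m(r,y)=S(r,y)$. Hence $m(r,f)=S(r,y)$, and therefore $T(r,f)=S(r,y)$. But $y=(f'+\alpha)/(\xi-2f)$ by (3.1), so $T(r,y)=S(r,y)$, which is impossible.

Thus $y$ is rational. By (1.5), $\alpha$ is the sum of its residues, and so is an integer. ∎

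### 3.2. The $\bar\partial$ problem for the similarity solution

By (3.1), the function $v(x,t)=\varepsilon^{-2}f(x/\varepsilon)$ solves KdV. Fix a closed subsector of $-\pi<\arg x<\frac\pi3$ that contains $-\frac{5\pi}6\le\arg x\le\frac\pi6$ in its interior. If $R$ is large, then in this subsector
$$v(x,t)=\frac{A_0}{x^2}+O\Big(\frac t{|x|^5}\Big),\qquad|x|\ge\frac R4,\quad0<t\le\frac13 .$$
By Cauchy's estimates, $v$ and its $x$-derivatives are bounded and continuous up to $t=0$ in any slightly smaller region.

Take the base point $\xi_*=-iR$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the rays from $\xi_*$ with directions $e^{i\eta}$, $e^{-i\eta}$ and $e^{-i(2\pi/3+\eta)}$. They lie in the region above. For the initial value $A_0/x^2$, the data (2.2) are
$$m_j^{(0)}(k)=\frac d{d\xi}\log\Big(\xi^{1/2}H^{(1)}_{\alpha+1/2}(k\xi)\Big)\Big|_{\xi=\xi_*}.\tag{3.2}$$
The branch is fixed by requiring $\arg(k\xi)\in(0,\pi)$ at the far end of $\Gamma_j$. No value of $\alpha$ is exceptional here. Let $K_0(\xi)$ and $w_0(\xi)$ be the operator and the function (1.12) built from these data at $(x,t)=(\xi,\frac13)$.

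**Proposition 3.** *The operator $I-K_0(\xi)$ is invertible at $\xi_*$, and hence outside a discrete set. The function $\tau_0=\exp\int_{\xi_*}^\xi w_0$ is entire, its zeros are simple, and $f=2(\log\tau_0)''$.*

*Proof.* Let $x$ lie on the first unit segment of $\Gamma_3$. By Remark 3, $\psi_j$ decays along the ray from each point of this segment in the direction of $\Gamma_j$. Lemma 1 then gives
$$\psi_j(x;k)=e^{ik(x-\xi_*)}\big(1+O(k^{-1})\big),\qquad k\in S_j .$$
Lemma 2, applied to $v$ on the ray from $x$, yields (2.3) at $t=\frac13$. Now apply Propositions 1 and 2. The zeros of $\tau_0$ are simple because each pole of $f$ has coefficient $-2$. ∎

## 4. Meromorphic continuation for $t>0$

We return to the solution of (1.1). Let $c\in\mathbb R$, and let $x_*=c+\ell e^{i(\pi/3-\eta)}$ with $\ell\ge0$. We assume:

**(H)** $u_0$ extends from $[c,\infty)$ to a bounded holomorphic function on a convex open set containing $[c,x_*]+\{z:|\arg z|\le\eta\}$.

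Let $\gamma_3$ run from $x_*$ to $c$, and then along $\mathbb R$ to $-\infty$. Define the data by (2.2). The matrix $\Phi(x,t;k)$ is defined for real $x$ by going from $x_*$ to $c$ at time $0$, and then using the real solution $u$.

**Proposition 4.** *Under (H), condition (2.3) holds for all $x\in\mathbb R$ and $t>0$. Consequently $u(\cdot,t)=2w_x(\cdot,t)$ on $\mathbb R$.*

*Proof.* By Lemma 1 and Remark 3, for large $k\in S_j$ we have $\psi_j'/\psi_j=ik+O(k^{-1})$ on $[c,x_*]$. For $j=1,2$ this also holds uniformly on $[c,\infty)$. Hence
$$\psi_j(c;k)=e^{ik(c-x_*)}\big(1+O(k^{-1})\big).\tag{4.1}$$
It also follows that $\psi_1$ and $\psi_2$ decay along $[c,\infty)$ when $\frac\eta4\le\arg k\le\pi-\frac\eta4$.

Apply Lemma 2 on a real half-line containing $x$ and $c$. This proves (2.3) in all of $S_3$. It also proves (2.3) in $S_1$ for $\arg k\ge\frac\eta4$, and in $S_2$ for $\arg k\le\pi-\frac\eta4$.

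Now let $\arg k=-\frac\eta2$. Let $\psi_-$ be the solution that decays along $(-\infty,c]$, normalized by $\psi_-(c)=e^{ik(c-x_*)}$. Comparing Cauchy data at $c$, we find
$$\psi_1(\cdot\,;k)=\big(1+O(k^{-1})\big)\psi_-(\cdot\,;k)+O\big(e^{C|k|}\big)\psi_2(\cdot\,;-k),$$
with coefficients independent of $x$. Lemma 2 applies to both solutions on the right. Together with (1.9), it gives
$$e^{-i\theta}F_1=1+O(k^{-1})+O\big(e^{C|k|}e^{-2i\theta}\big)=1+O(k^{-1}).$$

So $k(e^{-i\theta}F_1-1)$ is bounded on both sides of the truncated sector $-\frac\eta2\le\arg k\le\frac\eta4$. It is holomorphic inside and of order at most $3$, and the opening is less than $\frac\pi3$. By the Phragmén–Lindelöf theorem it is bounded in the sector.

The same argument applies to $F_2$ on $\pi-\frac\eta4\le\arg k\le\pi+\frac\eta2$. The last assertion follows from Proposition 2. ∎

*Proof of Theorem 1.* After decreasing $\eta$, condition (H) holds with $x_*=c=b+1$. Apply Propositions 4 and 2. The function $\tau$ has no real zeros because $u$ is finite on $\mathbb R$. ∎

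## 5. Proof of Theorem 2

Theorem 1 applies, since $\Omega$ contains a sector about a real half-line on which $u_0$ is bounded. Condition (H) holds for every $x_*\in\Omega$ with $\operatorname{Im}x_*\ge0$.

The set $\Omega$ lies in the wedge $-\frac{2\pi}3-\eta\le\arg(x-x_0)\le\eta$, whose opening is less than $\pi$. The directions of $\gamma_1$, $\gamma_2$ and the first part of $\gamma_3$ lie in the same wedge. These paths therefore stay at a distance at least a constant times $|x_*-x_0|$ from $x_0$. In the same way, they stay at a fixed positive distance from $\bar x_0$. Hence, uniformly in $x_*$,
$$|u_0|\le C\big(1+|x_*-x_0|^{-2}\big)\quad\text{on }\gamma_1\cup\gamma_2\cup\gamma_3 .\tag{5.1}$$

### 5.1. Expansion of the data

Choose $x_*=x_0+\varepsilon\xi_*$, and rescale by $x=x_0+\varepsilon\xi$ as in Remark 2. The time $t$ becomes $\frac13$, and the initial value becomes
$$u_\varepsilon(\xi)=\varepsilon^2u_0(x_0+\varepsilon\xi).$$
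By (5.1), one can use the same $M$ and $\rho\ge1$ for all small $\varepsilon$ and for the model problem. We denote the resulting objects by $m_{j,\varepsilon}$, $K_\varepsilon(\xi)$ and $w_\varepsilon(\xi)$.

For $s\le L:=\varepsilon^{-1/2}$ the rescaled path $\gamma_j$ coincides with $\Gamma_j$. On this part, (1.6) gives
$$u_\varepsilon=\sum_{p<N}A_p\varepsilon^p\xi^{p-2}+O\big(\varepsilon^N(1+s)^N\big).$$
Let $n^{(0)}$ be the function of Lemma 1 for $A_0/\xi^2$ on $\Gamma_j$. For $p\ge1$ define, integrating along $\Gamma_j$,
$$n^{(p)}(\xi)=\int_\xi^\infty\exp\Big(2\int_\xi^z(ik+n^{(0)})\Big)\Big(A_pz^{p-2}+\sum_{0<q<p}n^{(q)}(z)\,n^{(p-q)}(z)\Big)dz .$$
By induction, $|n^{(p)}|\le C_p(1+s)^p/|k|$ for $k\in S_j$ with $|k|\ge\rho$.

For small $\varepsilon$ and $s\le L$, the sum $\tilde n=\sum_{p<N}\varepsilon^pn^{(p)}$ satisfies
$$|\tilde n|\le\tfrac12\sigma_0|k|,\qquad \tilde n'+2ik\tilde n+\tilde n^2+u_\varepsilon=O\big(\varepsilon^N(1+s)^{2N}\big).$$
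Lemma 1(b) now gives, uniformly for $k\in S_j$ with $|k|\ge\rho$,
$$m_{j,\varepsilon}(k)=m_j^{(0)}(k)+\sum_{p=1}^{N-1}\varepsilon^pn^{(p)}(\xi_*;k)+O\Big(\frac{\varepsilon^N}{|k|}\Big).\tag{5.2}$$

### 5.2. Expansion of the tau function

We have $\bar\partial r=\sum_jr_j\,\bar\partial[\chi_j(k/\rho)]$, so no derivative of the data enters $g_1$ or $g_2$. By (5.2) and (1.9), these two functions have complete expansions in powers of $\varepsilon$ in the norm $\sup(1+|k|)^5|\cdot|$. The expansions are uniform for $\xi$ in compact sets.

Therefore $K_\varepsilon(\xi)$ has a complete expansion in operator norm, with leading term $K_0(\xi)$. Let $Z$ be the discrete set where $I-K_0$ is not invertible. By the Neumann series and (1.12), $w_\varepsilon$ has a complete expansion with leading term $w_0$, uniformly on compact subsets of $\mathbb C\setminus Z$.

The function $\tau_\varepsilon=\exp\int_{\xi_*}^\xi w_\varepsilon$ is entire by Proposition 2, and
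$$\varepsilon^2u(x_0+\varepsilon\xi,t)=2(\log\tau_\varepsilon)''(\xi).\tag{5.3}$$
Take a large circle avoiding $Z$, and join it to $\xi_*$ by a path avoiding $Z$. Integration along this path and the circle gives
$$\tau_\varepsilon=\tau_0+\sum_{p=1}^{N-1}\varepsilon^p\tau_p+O(\varepsilon^N)\tag{5.4}$$
uniformly on the circle.

Suppose that $\tau_0,\dots,\tau_{p-1}$ are holomorphic in the enclosed disc. Then $\varepsilon^{-p}\big(\tau_\varepsilon-\sum_{q<p}\varepsilon^q\tau_q\big)$ is holomorphic there and converges uniformly on the boundary. By the maximum principle, $\tau_p$ extends holomorphically to the disc, and (5.4) holds inside. Since the circle can be arbitrarily large, all $\tau_p$ are entire and (5.4) holds locally uniformly in $\mathbb C$.

Part (a) follows from (5.3), (5.4) and Proposition 3.

A pole $\xi_0$ of $f$ is a simple zero of $\tau_0$. By Rouché's theorem, $\tau_\varepsilon$ has exactly one zero in a small disc about $\xi_0$. This zero is simple and equals
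$$\frac1{2\pi i}\oint\xi\,\frac{\tau_\varepsilon'(\xi)}{\tau_\varepsilon(\xi)}\,d\xi .$$
Inserting (5.4) proves (b). Part (c) follows from (b) and Lemma 3.

### 5.3. The pole-free region

Let $x_*\in\Omega$ with $\operatorname{Im}x_*\ge0$, and put $d=\min(1,|x_*-x_0|)$. Take $x_*$ as base point and rescale lengths by $d$. By (5.1), $M$ can be chosen independent of $x_*$. The time becomes $t'=t/d^3$.

At $x=x_*$ we have $\theta=4k^3t'$. If $64\rho^3t'\le1$, then $|e^{-2i\theta}|\le3$ on the support of $\bar\partial r$. By (1.11),
$$\|K\|\le CM\sup_k\iint_{|\zeta|\ge\rho}\frac{dA(\zeta)}{|\zeta|^3|k-\zeta|}\le\frac{C'M}{\rho^2}.$$
Fix $\rho$ so large that the right side is less than $1$. Then $w(\cdot,t)$, and hence $u(\cdot,t)$, is holomorphic at $x_*$ whenever $d\ge4\rho t^{1/3}$.

This proves (d) in the upper half-plane. The lower half follows from $u(\bar x,t)=\overline{u(x,t)}$. ∎

## 6. Proof of Theorem 3

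We use Section 4 with $x_*=c=0$, and work in the truncated sector
$$\Sigma=\{k:\ -\tfrac\pi3\le\arg k\le0,\ |k|\ge\rho_1\}$$
with $\rho_1$ large.

### 6.1. The connection formula

The Jost solution for the given data is
$$J(x,k)=e^{ikx}\,{}_2F_1\Big(-\alpha,\alpha+1;1-ik;\frac{1-\tanh x}2\Big).$$
The series gives $J(0,\pm k)=1+O(k^{-1})$ and $m(\pm k):=J_x(0,\pm k)/J(0,\pm k)=\pm ik+O(k^{-1})$ in $\Sigma$. The data $m_1$ and $m_2$ are restrictions of $m$. By evenness of $u_0$, we have $m_3(k)=-m(-k)$.

By the hypergeometric connection formula, the coefficient of $e^{-ikx}$ in $J(x,k)$ at $-\infty$ is $i\sin(\pi\alpha)/\sinh(\pi k)$. Computing the Wronskian of $J(-x,-k)$ and $J(x,k)$ at $-\infty$ and at $0$ gives
$$m(k)+m(-k)=\frac{2k\sin\pi\alpha}{J(0,k)J(0,-k)\sinh\pi k}.$$

For $k\in\Sigma$, let $\Psi_1,\Psi_2,\Psi_3$ be $\Phi$ applied to $(1,m(k))^T$, $(1,m(-k))^T$ and $(1,-m(-k))^T$. Solving the linear relation between these three vectors, and using $\sin\pi\alpha\ne0$, we obtain
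$$\Psi_1=\big(1+O(k^{-2})\big)\Psi_3+\beta(k)\Psi_2,\qquad|\beta(k)|\asymp e^{-\pi\operatorname{Re}k}.\tag{6.1}$$
The coefficients do not depend on $(x,t)$.

### 6.2. The Lax pair along a similarity curve

Suppose that $\varepsilon^2u(x_l+\varepsilon\xi,t)$ is bounded on $D\times(0,T)$. After shrinking $D$, Cauchy's estimates give $|\partial_x^pu|\le C\varepsilon^{-2-p}$ for $p\le2$. Let $t_0<T$ be small, and put $\varepsilon_0=(3t_0)^{1/3}$. Choose $\xi\in D$ so that $I-K$ is invertible at $(x(t_0),t_0)$, where $x(t)=x_l+\varepsilon\xi$.

Formula (2.5) continues $\Phi$ meromorphically in $x$. By Remark 1, both equations in (1.8) hold wherever $I-K$ is invertible. They also hold near every point of the curve $(x(t),t)$. To see this, apply Cauchy's formula on a small circle about $x(t)$ on which $I-K$ is invertible. This is allowed because $u$, and hence $\Phi$, is holomorphic inside the circle. For each fixed $t$, the same argument and (2.5) give
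$$\|\Phi(x(t),t;k)\|\le C_t\exp\big(C_t|k|+4t|\operatorname{Im}k^3|\big).\tag{6.2}$$

Along the curve, $x'(t)=\xi\varepsilon^{-2}$. When $\varepsilon|k|\ge1$, the vector $z=(\psi,\psi_x/k)^T$ satisfies
$$\frac{dz}{dt}=(4k^3\mathsf J+\mathsf B)z,\qquad\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\|\mathsf B\|\le C_1|k|\varepsilon^{-2}.\tag{6.3}$$
When $\varepsilon|k|\le1$, the vector $(\psi,\varepsilon\psi_x)^T$ satisfies a linear system whose matrix is $O(1/t)$. These bounds do not depend on $t_0$ or on $\xi\in D$. Note that $\int_0^{t_0}\varepsilon^{-2}dt=\varepsilon_0$. We fix $t_0$ so small that
$$\delta:=\big(C_1+1+\sup_D|\xi|\big)\varepsilon_0\le\tfrac12 .$$

Put $\vartheta=kx_l+4k^3t$. Along the curve, define
$$X_1=e^{-i\vartheta}\Psi_1,\qquad X_2=e^{i\vartheta}\Psi_2,\qquad X_3=e^{-i\vartheta}\Psi_3 .$$
Then (6.1) becomes
$$X_1=\big(1+O(k^{-2})\big)X_3+\tilde\beta X_2,\qquad|\tilde\beta|\asymp\exp\big(2\pi l\operatorname{Re}k+8t\operatorname{Im}k^3\big).\tag{6.4}$$

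We also know the behaviour at the fixed time $t_0$. There $\mu\to1$ as $k\to\infty$, uniformly for $x$ near $x(t_0)$. By (2.6) and Cauchy's estimate, in the core of $S_j$,
$$F_j=e^{i\theta}(1+o(1)),\qquad\partial_xF_j=(ik+o(1))F_j\qquad\text{at }(x(t_0),t_0).\tag{6.5}$$

### 6.3. An upper bound for $X_2$

We write $\lesssim$ for an inequality that holds up to a factor $Ct^{-C}$, uniformly for $k\in\Sigma$ and $0<t\le t_0$.

On the two boundary rays of $\Sigma$, the number $k^3$ is real, so $4k^3\mathsf J$ is skew-Hermitian. Starting from (6.5) and applying Gronwall's inequality in the two regimes above, we get
$$\|X_1\|,\|X_2\|\lesssim e^{\delta|k|}\quad(\arg k=0),\qquad\|X_3\|,\|X_2\|\lesssim e^{\delta|k|}\quad(\arg k=-\tfrac\pi3).$$
On the arc $|k|=\rho_1$, all three vectors are $\lesssim1$. By (6.4),
$$\|X_3\|\lesssim e^{(2\pi l+\delta)|k|}\quad(\arg k=0),\qquad\|X_1\|\lesssim e^{(\pi l+\delta)|k|}\quad(\arg k=-\tfrac\pi3).$$

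For fixed $t$, the functions $X_1$ and $X_3$ are holomorphic in $\Sigma$, and of exponential type by (6.2). Multiply each by $e^{-ak}$, with $a\in\mathbb C$ chosen to cancel its exponents on both rays, and apply the Phragmén–Lindelöf theorem. On the bisector $\arg k=-\frac\pi6$, this gives
$$\|X_1\|\lesssim e^{(\pi l+2\delta)|k|/\sqrt3},\qquad\|X_3\|\lesssim e^{(2\pi l+2\delta)|k|/\sqrt3}.$$
On the bisector we also have $2\pi l\operatorname{Re}k=3\pi l|k|/\sqrt3$. Hence (6.4) yields
$$\|X_2\|\lesssim\exp\Big(-\frac{\pi l-2\delta}{\sqrt3}|k|+8t|k|^3\Big),\qquad\arg k=-\tfrac\pi6 .\tag{6.6}$$

### 6.4. A lower bound for $X_2$

Take $k=\Lambda\varepsilon^{-1}e^{-i\pi/6}$, where $\Lambda\ge1$ is fixed with $4\Lambda^2\ge C_1$. Then (6.3) holds on $[t,t_0]$, with $\|\mathsf B\|\le4|k|^3$. Moreover $4k^3\mathsf J=4|k|^3\mathsf H$, where $\mathsf H=-i\mathsf J$ is Hermitian and $\mathsf H^2=I$.

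Let $z$ be the vector associated with $\Psi_2$, and put $Q=-\langle\mathsf Hz,z\rangle\le\|z\|^2$. On $[t,t_0]$,
$$Q'\le-2\big(4|k|^3-\|\mathsf B\|\big)\|z\|^2\le-2\big(4|k|^3-\|\mathsf B\|\big)Q .$$
By (6.5) for $F_2(-k)$, we have $z(t_0)=e^{-i\theta}\big((1,-i)^T+o(1)\big)$. Since $\mathsf H(1,-i)^T=-(1,-i)^T$, for small $t$ this gives
$$Q(t_0)\ge|e^{-ikx_l}|^2\exp\big(-8|k|^3t_0-2|\xi|\varepsilon_0|k|\big).$$
Integrating backward from $t_0$ to $t$, we obtain
$$\|X_2\|\ge e^{-\delta|k|}.\tag{6.7}$$

For our choice of $k$, the quantity $t|k|^3$ is constant, while $|k|$ is a constant multiple of $t^{-1/3}$. Also $(\pi l-2\delta)/\sqrt3>\delta$, because $l\ge1$ and $\delta\le\frac12$. So (6.6) and (6.7) contradict each other as $t\to0^+$. This proves Theorem 3. ∎
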